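\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\area}{{\operatorname{area}}}
\newcommand{\height}{{\operatorname{height}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bdy}{{\partial}}
\newcommand{\from}{\colon}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\mon}{{\varphi}}
\newcommand{\arc}{{\mathcal{A}}}
\newcommand{\dbar}{{\overline{d}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\begin{document}
\title{Cusps of fibered $3$--manifolds via Ptolemy's inequality}
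\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the mapping torus of a pseudo-Anosov homeomorphism of a
punctured surface $F$. Futer and Schleimer proved that the area and
height of a maximal cusp of $M$ are comparable, with explicit constants,
to a stable translation distance in the arc complex of $F$.

We give a short proof of their theorem. It rests on Ptolemy's inequality
for horoballs and on one area computation in the Ford domain of a
surface. It needs no singular surfaces, no packing density theorem, and
no classification of short slopes. The proof also sharpens the lower
bounds, replacing $\chi(F)^4$ by $\abs{\chi(F)}^3$.
\end{abstract}

\maketitle

\section{Introduction}

By Thurston's hyperbolization theorem, a surface bundle over the circle
with pseudo-Anosov monodromy is hyperbolic \cite{thurston:survey,
otal}. The metric is unique, so all of its geometry is encoded in the
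monodromy. One way to recover that geometry is to let the monodromy act
on a complex built from the fiber. For instance, Brock showed that
translation distance in the pants graph is comparable to volume
\cite{brock}. Futer and Schleimer showed that translation distance in
the arc complex is comparable to cusp area, and their constants are
explicit \cite{fs}. The purpose of this paper is to give a simpler proof
of the latter result.

\subsection{Fibered $3$--manifolds and the arc complex}

Throughout, $F$ is a connected, orientable surface of finite type,
without boundary, with a preferred puncture $p$ and with Euler
characteristic $\chi = \chi(F) < 0$. We fix an orientation-preserving
pseudo-Anosov homeomorphism $\mon \from F \to F$, and write $M$ for its
mapping torus. Let $\psi$ be the least positive power of $\mon$ that
fixes $p$.

\begin{define}\label{def:arc}
The complex $\arc(F,p)$ has a vertex for each isotopy class of essential
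simple arcs that join punctures and have at least one end at $p$.
Vertices span a simplex if they can be realized disjointly. The
$1$--skeleton is connected, and $d_\arc$ denotes its path metric. The
\emph{stable translation distance} of $\psi$ is
\begin{equation}\label{eq:stable}
\dbar_\arc(\psi) \: = \: \lim_{j \to \infty} \frac{d_\arc(a, \psi^j a)}{j}
\: = \: \inf_{j \geq 1} \frac{d_\arc(a, \psi^j a)}{j}.
\end{equation}
The two expressions agree by subadditivity, and do not depend on the
vertex $a$.
\end{define}

\subsection{Cusp area and height}

Let $C \subset M$ be the \emph{maximal cusp} corresponding to $p$,
obtained by expanding a horospherical neighborhood of that end until it
touches itself. On the Euclidean torus $\bdy C$, the \emph{longitude} is
the slope of a loop in $F$ about $p$. We denote its length by $\lambda$,
and set $\height(\bdy C) = \area(\bdy C)/\lambda$.

\begin{theorem}[{Futer--Schleimer \cite[Theorem 1.5]{fs}}]\label{thm:main}
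With notation as above,
\[
\frac{\dbar_\arc(\psi)}{450 \, \chi^4} \: < \: \area(\bdy C)
\: \leq \: 9 \, \chi^2 \, \dbar_\arc(\psi)
\]
and
\[
\frac{\dbar_\arc(\psi)}{536 \, \chi^4} \: < \: \height(\bdy C)
\: < \: 3 \abs{\chi} \, \dbar_\arc(\psi).
\]
\end{theorem}

All four inequalities follow from a sharper statement that keeps track
of the longitude.

\begin{theorem}\label{thm:sharp}
The longitude satisfies $1 \leq \lambda \leq 6 \abs{\chi}$, and
\[
\frac{\lambda^3}{375 \abs{\chi}^3} \, \dbar_\arc(\psi)
\: < \: \height(\bdy C) \: \leq \:
\frac{\sqrt{36 \chi^2 - \lambda^2}}{2} \; \dbar_\arc(\psi).
\]
\end{theorem}

For the once-punctured torus and the $4$--punctured sphere, estimates of
this kind were first obtained by Futer, Kalfagianni, and Purcell
\cite{fkp}. For general $F$, the only earlier proof of Theorem
\ref{thm:main} that we know is the original one; Aougab
\cite[Section 3.5]{aougab} gives an overview. That proof sweeps out $M$
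by hyperbolic surfaces with a cone point, following Thurston and Canary
\cite{canary}, and analyzes shortest arcs and cusp neighborhoods on
those surfaces. Its constants depend on B\"or\"oczky's packing theorem
\cite{boroczky}, on Adams' theorem about slopes of length at most
$2^{1/4}$ \cite{adams}, and on the boundary slopes of the three
exceptional manifolds in Adams' theorem.

None of this is needed below. Apart from the hyperbolic structure on $M$
and the Gauss--Bonnet formula, we quote two classical facts about ideal
triangulations, stated in Section~\ref{sec:dominate}. We do not discuss
the quasi-Fuchsian results of \cite{fs}.

\subsection{An outline of the argument}

We never map a surface into $M$. Instead, we compare horoball patterns
in $\HH^2$ and $\HH^3$, using the lambda lengths recalled in
Section~\ref{sec:horoballs}. A hyperbolic structure on $F$
\emph{dominates} $M$ if its horoballs are at least as far apart as those
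of $M$, and its horocycle about $p$ has length at least $\lambda$. In
Section~\ref{sec:dominate}, Ptolemy's inequality produces a dominating
surface for every ideal triangulation, and a path of dominating surfaces
for every flip. These paths replace the sweepout.

In Section~\ref{sec:ford}, we compute the area of the Ford domain of a
dominating surface. The resulting inequality has two consequences: the
horocycle about $p$ is short, and the Delaunay arcs of the surface lead
to horoballs that are collectively large. The first consequence gives
the upper bound, in Section~\ref{sec:upper}. The second gives the lower
bound, in Section~\ref{sec:lower}. There we divide $\arc(F,p)$ into
levels, show that each level contains \emph{all} the Delaunay arcs of
some dominating surface, and cut the corresponding horoballs in $\HH^3$
by a horizontal plane. Using all the Delaunay arcs, rather than one
shortest arc, is what saves a factor of $\abs{\chi}$.

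Several of the ideas come from earlier work. The overall plan is that of
\cite{fs}: bound the difference in height between disjoint arcs, and
pack the cusp torus with disks found along a sequence of flips. In
particular, Section~\ref{sec:upper} is the upper bound argument of
\cite{fs} in different language, and that argument builds on Agol
\cite{agol} and Lackenby \cite{lackenby}. Lambda lengths and the Ptolemy
relation are due to Penner \cite{penner}; see Mathews \cite{mathews} for
dimension three. Yang \cite{yang} and Gupta and Su \cite{gupta-su}
dominate a surface group representation by a Fuchsian one built from the
same edge data, as we do for a single triangulation. For the punctured
torus, Bowditch \cite{bowditch} used trace identities in a similar
spirit to connect up short curves. Delaunay arcs and their behavior
under deformation go back to Epstein and Penner \cite{epstein-penner}
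and Bowditch and Epstein \cite{bowditch-epstein}. To our knowledge, the
interpolation in Proposition~\ref{prop:path}, the count by levels, and
the cubic lower bound are new.


\section{Horoballs and lambda lengths}\label{sec:horoballs}

This section sets up coordinates for the horoballs of $M$ and of
hyperbolic structures on $F$.

Let $B_u, B_v$ be horoballs in $\HH^2$ or $\HH^3$ with distinct centers.
Their \emph{lambda length} is $L(u,v) = e^{d/2}$, where $d$ is the
signed distance between them. Thus $L(u,v) \geq 1$ exactly when their
interiors are disjoint. In the upper half-space model, suppose that
$B_\infty$ is bounded by the horosphere at height $1$, and that $B_u$
has center $z_u$ and Euclidean diameter $R_u^2$. Then
\begin{equation}\label{eq:lambda}
L(\infty, u) = \frac{1}{R_u}, \qquad
L(u,v) = \frac{\abs{z_u - z_v}}{R_u R_v}.
\end{equation}
Any four horoballs with distinct centers satisfy \emph{Ptolemy's
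inequality}
\begin{equation}\label{eq:ptolemy}
L(u,v) \, L(u',v') \: \leq \: L(u,u') \, L(v,v') + L(u,v') \, L(v,u'),
\end{equation}
with equality if the geodesics $uv$ and $u'v'$ cross. Indeed, once $u$
is moved to $\infty$, equation \eqref{eq:lambda} turns this into the
triangle inequality for $z_{u'}, z_v, z_{v'}$.

Let $V$ be the circularly ordered set of lifts of punctures to the ideal
boundary of $\widetilde{F}$, and let $V_p \subset V$ consist of the
lifts of $p$. The group $\pi_1(M)$ acts on $V$ by lifts of powers of
$\mon$. Fix a point of $V_p$ and call it $\infty$. Its stabilizer is
generated by a loop $P \in \pi_1(F)$ about $p$ and a lift $\Psi$ of
$\psi$.

The stabilizer in $\pi_1(F)$ of a point of $V$ acts on $\HH^3$ as a
parabolic group. Different points have non-commuting stabilizers, so
taking fixed points embeds $V$ equivariantly in $\bdy \HH^3$. Choose a
$\pi_1(M)$--invariant family of horoballs centered on $V$, using lifts
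of $C$ at the points of $V_p$. Write $L_M$ for their lambda lengths, and
define $z_u$ and $R_u$ as in \eqref{eq:lambda}. After a rotation,
\[
P(z) = z + \lambda, \qquad \Psi(z) = z + \mu, \qquad
\abs{\im \mu} = \height(\bdy C) > 0.
\]
The interior of $C$ is embedded, so $L_M \geq 1$ on pairs from $V_p$.
Since $C$ is maximal, one of its lifts has Euclidean diameter $1$. This
lift does not overlap its image under $P$, hence
\begin{equation}\label{eq:waist}
\lambda \geq 1.
\end{equation}

\begin{define}\label{def:decorated}
A \emph{decorated surface} $X$ is a marked, complete, finite-area
hyperbolic structure on $F$, together with a $\pi_1(F)$--invariant
family of horoballs in $\HH^2$ centered on $V$. The horoballs may
overlap. We write $L_X$ for their lambda lengths, and normalize as in
\eqref{eq:lambda}, calling the centers $x_u \in \RR$ and the diameters
$r_u^2$. Then $P(x) = x + \lambda_X$, where $\lambda_X > 0$ is the
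length of the horocycle about $p$.

A \emph{path} of decorated surfaces is a one-parameter family in which
each $L_X(u,v)$ is continuous. If we keep one center at $0$, then by
\eqref{eq:lambda} each $x_u$ and $r_u$ is continuous as well.
\end{define}

The lambda length of an arc in $F$ means that of the endpoints of any
lift.


\section{Dominating surfaces}\label{sec:dominate}

In this section we construct the decorated surfaces that will be
compared with $M$. We use the following standard facts. Ideal
triangulations may have self-folded triangles, and a \emph{flip}
exchanges the diagonals of a quadrilateral formed by two distinct
triangles.

\begin{fact}[{Penner \cite[Theorem 3.1]{penner}}]\label{fact:penner}
Any positive numbers on the edges of an ideal triangulation of $F$ are
the lambda lengths of those edges in a unique decorated surface. This
surface depends continuously on the numbers.
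\end{fact}

\begin{fact}[Hatcher \cite{hatcher}]\label{fact:hatcher}
Any family of disjoint, non-isotopic essential arcs extends to an ideal
triangulation, which has $3 \abs{\chi}$ edges. Any two ideal
triangulations are related by finitely many flips.
\end{fact}

\begin{define}\label{def:dominate}
A decorated surface $X$ is \emph{dominating} if $\lambda_X \geq \lambda$
and $L_X(u,v) \geq L_M(u,v)$ for all distinct $u, v \in V$.
\end{define}

The second condition, combined with \eqref{eq:lambda}, gives
$r_u \leq R_u$ for every $u \neq \infty$. It also gives
\begin{equation}\label{eq:contract}
\abs{z_u - z_v} \: \leq \: \abs{x_u - x_v}
\qquad \text{whenever } r_u = R_u \text{ and } r_v = R_v.
\end{equation}

\begin{lemma}\label{lemma:criterion}
Let $\sigma$ be a family of disjoint arcs cutting $F$ into ideal
polygons. Suppose that $L_X = L_M$ on the arcs of $\sigma$, and that
$L_X \geq L_M$ on the diagonals of the polygons. Then $X$ is dominating.
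\end{lemma}

\begin{proof}
Make $\sigma$ geodesic in $X$, and lift it to
$\widetilde{\sigma} \subset \HH^2$. A geodesic $uv$ with $u, v \in V$
crosses finitely many edges of $\widetilde{\sigma}$. We prove
$L_M(u,v) \leq L_X(u,v)$ by induction on this number. If it is zero,
then $uv$ is a side or a diagonal of a polygon, and the hypothesis
applies.

Otherwise, let $uv$ cross an edge $u'v'$ at a point $c$. An edge that
crosses $uu'$ enters the triangle $uu'c$. It cannot meet $u'v'$, so it
leaves by crossing $uv$. Thus $uu'$ has fewer crossings than $uv$, and
the same holds for $uv'$, $vu'$, and $vv'$. By \eqref{eq:ptolemy} and
induction,
\begin{align*}
L_M(u,v) \, L_M(u',v')
 &\leq L_M(u,u') \, L_M(v,v') + L_M(u,v') \, L_M(v,u') \\
 &\leq L_X(u,u') \, L_X(v,v') + L_X(u,v') \, L_X(v,u') \\
 &= L_X(u,v) \, L_X(u',v').
\end{align*}
Cancelling $L_M(u',v') = L_X(u',v')$ completes the induction.

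Finally, take an edge $\infty u$ of $\widetilde{\sigma}$. Then
$r_u = R_u$, and \eqref{eq:contract} applied to $u$ and $Pu$ gives
$\lambda \leq \lambda_X$.
\end{proof}

For an ideal triangulation $\tau$, let $X_\tau$ be the decorated surface
whose lambda lengths agree with $L_M$ on the edges of $\tau$. It is
dominating by Lemma~\ref{lemma:criterion}. Because $L_M$ is
$\Psi$--invariant, $\psi$ carries $X_\tau$ to $X_{\psi(\tau)}$.

\begin{prop}\label{prop:path}
For any ideal triangulations $\tau$ and $\tau'$, there is a path of
dominating surfaces from $X_\tau$ to $X_{\tau'}$.
\end{prop}

\begin{proof}
By Fact~\ref{fact:hatcher}, we may assume that $\tau'$ comes from $\tau$
by flipping an edge $e$ to $e'$. Let $e_1, \ldots, e_4$ be the sides of
the quadrilateral, in cyclic order, and set
\[
Q = L_M(e_1) \, L_M(e_3) + L_M(e_2) \, L_M(e_4).
\]
Let $X_t$ agree with $L_M$ on $\sigma = \tau \smallsetminus \{e\}$, and
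give $e$ the lambda length $t$. By the equality case of
\eqref{eq:ptolemy}, the lambda length of $e'$ in $X_t$ is $Q/t$. By
\eqref{eq:ptolemy} in $\HH^3$, the interval
\[
L_M(e) \: \leq \: t \: \leq \: Q / L_M(e')
\]
is nonempty. For $t$ in this interval, both diagonals satisfy
$L_{X_t} \geq L_M$, so $X_t$ is dominating by
Lemma~\ref{lemma:criterion}. The two ends of the interval give $X_\tau$
and $X_{\tau'}$.
\end{proof}


\section{Ford domains}\label{sec:ford}

In this section, $X$ is a dominating surface, and we consider only the
horoballs centered on $V_p$. These satisfy $L_X \geq L_M \geq 1$.
Therefore they have disjoint interiors, they form a locally finite
family, and $r_u \leq R_u \leq 1$. Distances to horoballs are signed,
and $s^+$ denotes $\max\{s, 0\}$.

\begin{define}\label{def:delaunay}
Distinct points $u, v \in V_p$ are \emph{neighbors} in $X$ if some point
of $\HH^2$ is equidistant from $B_u$ and $B_v$, and strictly farther
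from all the other horoballs. The geodesic $uv$ then projects to a
\emph{Delaunay arc} of $X$. Let $U(X)$ be a set of representatives for
the $\langle P \rangle$--orbits of neighbors of $\infty$. Its elements
correspond to the oriented Delaunay arcs.
\end{define}

\begin{lemma}\label{lemma:disjoint}
The Delaunay arcs of $X$ are simple and pairwise disjoint. In
particular, $U(X)$ has at most $6 \abs{\chi}$ elements.
\end{lemma}

\begin{proof}
Let $u,v$ be neighbors, as witnessed by $\xi \in \HH^2$. Along the ray
from $\xi$ to $u$, the distance to $B_u$ drops at unit rate, and no
other distance drops faster. The same holds for $v$. So at every point
of the broken line $u \xi v$, each nearest horoball is $B_u$ or $B_v$.
If two geodesics joining neighbors crossed, their four endpoints would
be distinct and their broken lines would meet, which is impossible. The
count follows from Fact~\ref{fact:hatcher}.
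\end{proof}

For $u \in V_p \smallsetminus \{\infty\}$, the points equidistant from
$B_\infty$ and $B_u$ form the semicircle
\[
S_u = \{ (x_u + r_u \cos \theta, \; r_u \sin \theta) : 0 < \theta < \pi \}.
\]
The \emph{Ford domain} $D$ is the region on or outside all of these
semicircles. It consists of the points for which $B_\infty$ is a nearest
horoball.

\begin{lemma}\label{lemma:ford}
The set $U(X)$ is nonempty, and for every $y > 0$,
\[
\lambda_X \: \leq \: 2 \pi \abs{\chi} \, y + \sum_{u \in U(X)} g(r_u, y),
\qquad \text{where} \quad
g(r,y) = \int_0^\pi (r \sin \theta - y)^+ \, d\theta.
\]
\end{lemma}

\begin{proof}
Almost every point of $\HH^2$ has a unique nearest horoball, and
$\pi_1(F)$ is transitive on $V_p$. Hence $D / \langle P \rangle$ has the
same area as $X$, namely $2 \pi \abs{\chi}$. This is finite, so almost
every vertical line meets $\bdy D$. All but countably many points of
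$\bdy D$ lie on exactly one $S_u$, and such a $u$ is a neighbor of
$\infty$.

Let $I_u$ be the set of angles $\theta$ at which $S_u$ lies in $\bdy D$.
An element $d\theta$ of $S_u$ has Euclidean width
$r_u \sin\theta \, d\theta$, and the vertical strip above it has
hyperbolic area $d\theta$. Adding up widths and areas gives
\[
\lambda_X = \sum_{u \in U(X)} \int_{I_u} r_u \sin \theta \, d\theta,
\qquad
2 \pi \abs{\chi} = \sum_{u \in U(X)} \int_{I_u} d\theta.
\]
Now subtract $y$ times the second equation from the first.
\end{proof}

The next corollary contains all the numerical input to Theorem
\ref{thm:sharp}. Its first part is the familiar bound on cusp size that
is usually deduced from \cite{boroczky}.

\begin{corollary}\label{cor:estimates}
Every dominating surface $X$ satisfies
\begin{enumerate}
\item\label{item:short} $\lambda \leq \lambda_X \leq 6 \abs{\chi}$, and
\item\label{item:large}
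$\displaystyle \sum_{u \in U(X)} (R_u^2 - y^2)^+ \: \geq \:
2y \, \big( \lambda - 2 \pi \abs{\chi} \, y \big)$ for every $y > 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $r \leq y$, then $g(r,y) = 0$. If $r > y$, integration gives
\[
g(r,y) = 2y \, (s - \arctan s), \qquad \text{where} \quad
s = \sqrt{r^2 - y^2} \, / \, y.
\]
For \eqref{item:short}, take $y = \sqrt{3}/2$. Each of the at most
$6\abs{\chi}$ terms in Lemma~\ref{lemma:ford} is at most
$g(1,y) = 1 - \sqrt{3} \, \pi / 6$, so
\[
\lambda_X \: \leq \: \sqrt{3} \, \pi \abs{\chi}
 + 6 \abs{\chi} \big( 1 - \sqrt{3} \, \pi/6 \big) \: = \: 6 \abs{\chi}.
\]
For \eqref{item:large}, note that
\[
s - \arctan s \: = \: \int_0^s \frac{t^2}{1+t^2} \, dt
\: \leq \: \int_0^s \frac{t}{2} \, dt \: = \: \frac{s^2}{4}.
\]
Thus $g(r,y) \leq (r^2 - y^2)^+ / (2y)$. Insert this in
Lemma~\ref{lemma:ford}, and use $r_u \leq R_u$ and
$\lambda \leq \lambda_X$.
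\end{proof}

We also need to know that Delaunay arcs survive small deformations.

\begin{lemma}\label{lemma:open}
Along a path $X_t$ of dominating surfaces, the set of times at which a
given arc is Delaunay is open.
\end{lemma}

\begin{proof}
Let $u$ be a neighbor of $\infty$ at time $t_0$. Choose $\theta$ so that
the point $\xi(t)$ at angle $\theta$ on $S_u$ is strictly outside every
other $S_w$ when $t = t_0$. For $t$ near $t_0$, the height of $\xi(t)$
exceeds some fixed $\varepsilon > 0$. Suppose that at such a time
$\xi(t)$ is on or inside $S_w$, with $w \neq u$. Then
$r_u, r_w \geq \varepsilon$ and $\abs{x_u - x_w} \leq 2$. By domination
and \eqref{eq:lambda},
\[
\varepsilon \leq R_w \leq 1 \qquad \text{and} \qquad
\abs{z_u - z_w} \: \leq \: L_M(u,w) \: \leq \: L_{X_t}(u,w)
\: \leq \: 2/\varepsilon^2.
\]
The bounds on $R_w$ and $z_w$ do not involve $t$. Only finitely many
$w \in V_p$ satisfy them, because the lifts of $C$ have disjoint
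interiors. By continuity, $\xi(t)$ is strictly outside these finitely
many semicircles for $t$ close enough to $t_0$. Hence $u$ remains a
neighbor of $\infty$.
\end{proof}


\section{Upper bound}\label{sec:upper}

This section establishes the upper bound of Theorem~\ref{thm:sharp}. Set
$\delta = \frac{1}{2} \sqrt{36 \chi^2 - \lambda^2}$, which is real by
Corollary~\ref{cor:estimates}.

\begin{theorem}\label{thm:upper}
We have $\height(\bdy C) \leq \delta \, \dbar_\arc(\psi)$. In
particular, $\dbar_\arc(\psi) > 0$.
\end{theorem}

\begin{proof}
An oriented arc $a$ starting at $p$ has a lift $\infty u$, unique up to
powers of $P$. So its \emph{height} $h(a) = \im z_u$ is well defined,
and $h(\psi a) = h(a) + \im \mu$.

Let $a$ and $b$ be two such arcs, which are disjoint or equal when we
forget orientations. We claim that $\abs{h(a) - h(b)} \leq \delta$.
Extend them to a triangulation $\tau$, and let $X = X_\tau$. Choose
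lifts $\infty u$ and $\infty v$ with
$x_u \leq x_v \leq x_u + \lambda_X$. Both are lifts of edges of $\tau$,
so \eqref{eq:contract} applies to the pairs $u,v$ and $v, Pu$. With
$\zeta = z_v - z_u$, Corollary~\ref{cor:estimates}\eqref{item:short}
gives
\[
\abs{\zeta} + \abs{\lambda - \zeta} \: \leq \: \lambda_X
\: \leq \: 6 \abs{\chi}.
\]
The left side is at least
$\abs{\zeta + \lambda - \bar{\zeta}} = \sqrt{\lambda^2 + 4 (\im \zeta)^2}$,
which proves the claim.

Apply the claim along a shortest path from $a$ to $\psi^j a$, with each
vertex oriented to start at $p$. Allowing one extra step to correct the
last orientation, we obtain
\[
j \cdot \height(\bdy C) \: = \: \abs{h(\psi^j a) - h(a)}
\: \leq \: \delta \, \big( d_\arc(a, \psi^j a) + 1 \big).
\]
Divide by $j$ and let $j \to \infty$.
\end{proof}


\section{Lower bound}\label{sec:lower}

It remains to bound the cusp from below. We do this in terms of area,
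and deduce both theorems of the introduction at the end of the section.

\begin{theorem}\label{thm:lower}
We have $\displaystyle \area(\bdy C) \: \geq \:
\frac{27 \, \lambda^4}{1024 \, \pi^2 \abs{\chi}^3} \; \dbar_\arc(\psi)$.
\end{theorem}

Fix an integer $q \geq 1$ large enough that
$m = \lfloor q \, \dbar_\arc(\psi) \rfloor$ is positive. Fix a vertex
$a_0$, and define the \emph{level} of a vertex $a$ of $\arc(F,p)$ to be
\[
f(a) = \min_{j \in \ZZ} \big\{ d_\arc(a, \psi^{qj} a_0) + mj \big\}.
\]
By \eqref{eq:stable}, $d_\arc(a_0, \psi^{qj} a_0) \geq m \abs{j}$. So
the integers in braces are at least $-d_\arc(a, a_0)$, and the minimum
exists. Directly from the definition, the levels of disjoint arcs differ
by at most $1$, and
\begin{equation}\label{eq:level}
f(\psi^q a) = f(a) + m.
\end{equation}

\begin{lemma}\label{lemma:level}
For every $k \in \ZZ$, there is a dominating surface all of whose
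Delaunay arcs have level $k$.
\end{lemma}

\begin{proof}
Take any triangulation $\tau$ and a Delaunay arc $a$ of $X_\tau$. For
large $j$, equation \eqref{eq:level} gives
$f(\psi^{-qj} a) < k < f(\psi^{qj} a)$. These two arcs are Delaunay in
$X_{\psi^{-qj}(\tau)}$ and $X_{\psi^{qj}(\tau)}$, respectively. Join the
two surfaces by a path of dominating surfaces, using
Proposition~\ref{prop:path}.

Consider the set of times at which some Delaunay arc has level less than
$k$, and the set of times at which some Delaunay arc has level greater
than $k$. Both are nonempty. They are open by Lemma~\ref{lemma:open},
and disjoint by Lemma~\ref{lemma:disjoint}. Since an interval is
connected, some time belongs to neither.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $k = 1, \ldots, m$, let $U_k = U(X)$, where $X$ is a surface given
by Lemma~\ref{lemma:level} for level $k$. The group
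$G = \langle P, \Psi^q \rangle$ acts on $\CC$ as a lattice of covolume
$q \cdot \area(\bdy C)$. Suppose that $P^i \Psi^{qj}$ sends $u \in U_k$
to $u' \in U_{k'}$. Then $k' = k + mj$ by \eqref{eq:level}. This forces
$j = 0$ and $k = k'$, and hence $u = u'$. Thus the sets $U_k$ are
disjoint, and their elements lie in distinct $G$--orbits.

Now cut the horoballs in $\HH^3$ by the horizontal plane at height
$y^2$. The horoball of diameter $R_u^2$ meets this plane in a possibly
empty disk, of Euclidean area $\pi y^2 (R_u^2 - y^2)^+$. The disks for
$u \in U_1 \cup \dots \cup U_m$, together with all their
$G$--translates, lie in distinct lifts of $C$, so they have disjoint
interiors. By Corollary~\ref{cor:estimates}\eqref{item:large},
\[
q \cdot \area(\bdy C)
\: \geq \: \sum_{k=1}^m \sum_{u \in U_k} \pi y^2 (R_u^2 - y^2)^+
\: \geq \: m \cdot 2 \pi y^3 \big( \lambda - 2 \pi \abs{\chi} \, y \big).
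\]
For $y = 3 \lambda / (8 \pi \abs{\chi})$, the right side equals
$27 \, m \lambda^4 / (1024 \, \pi^2 \abs{\chi}^3)$. Divide by $q$ and
let $q \to \infty$, so that $m/q \to \dbar_\arc(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:main}]
The bounds on $\lambda$ are \eqref{eq:waist} and
Corollary~\ref{cor:estimates}\eqref{item:short}. Since
$1024 \, \pi^2 / 27 = 374.3\ldots < 375$ and $\dbar_\arc(\psi) > 0$,
Theorems~\ref{thm:upper} and~\ref{thm:lower} give the remaining
inequalities of Theorem~\ref{thm:sharp}.

Because $\lambda \geq 1$, it follows that
\[
\area(\bdy C) \: \geq \: \height(\bdy C)
\: > \: \frac{\dbar_\arc(\psi)}{375 \abs{\chi}^3}.
\]
As $\abs{\chi} \geq 1$, this implies both lower bounds of
Theorem~\ref{thm:main}. The upper bounds follow from
Theorem~\ref{thm:upper}, because $\delta < 3 \abs{\chi}$ and
$\lambda \delta \leq (\lambda^2 + 4 \delta^2)/4 = 9 \chi^2$.
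\end{proof}


\end{document}
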